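# Small sets with few sums and few products in fields of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For almost all primes $p$, every sufficiently large set $A\subset\mathbb F_p$ with $|A|\le\exp((\log p)^{1/2-\varepsilon})$ and $|A+A|\,|A\cdot A|\le|A|^{3-\varepsilon}$ becomes, after deleting $\varepsilon|A|$ elements, isomorphic to a set of complex numbers with respect to both operations. Hence the sum-product exponent of such small sets is the complex one, unless both are at least $3/2$.

Key words: sum-product estimates, prime fields, rectification, entropy.

MSC: 11B75, 11B30, 11T30.

## §1. Introduction

Let $p$ be a prime. For a finite subset $A$ of a field, write
$$A+A=\{a+b:a,b\in A\},\qquad A\cdot A=\{ab:a,b\in A\}.$$
Bourgain, Katz and Tao [BKT] showed that one of these sets is much larger than $A$ when $A\subset\mathbb F_p$ and $p^\delta<|A|<p^{1-\delta}$. Konyagin [K] removed the lower restriction on $|A|$.

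**Theorem A.** *There are $c,\varepsilon>0$ such that every $A\subset\mathbb F_p$ with $|A|<p^{1/2}$ satisfies $\max(|A+A|,|A\cdot A|)\ge c|A|^{1+\varepsilon}$.*

The exponent here cannot exceed $3/2$ (see [Ga]). Mohammadi and Stevens [MS] obtained $5/4-o(1)$, and Lewko [L] obtained $49/38-o(1)$ for $|A|\le p^{1/3}$.

Let $\theta$ be the supremum of the exponents valid for all finite subsets of $\mathbb C$. It is known that $4/3<\theta<2$; see [BL] and [BSSZ]. Every finite complex set can be reproduced in $\mathbb F_p$ for a positive proportion of primes [VWW]. We ask the converse question: do the small examples in $\mathbb F_p$ come from $\mathbb C$?

Call a bijection $a\mapsto\tilde a$ between subsets of two fields a *$k$-isomorphism* if
$$P(a_1,\dots,a_k)=0\iff P(\tilde a_1,\dots,\tilde a_k)=0$$
for every integer polynomial $P$ whose degree and coefficients are at most $k$ in absolute value. For $k\ge4$ it preserves $|A+A|$ and $|A\cdot A|$. Grosu [Gr] proved that sets of at most $c(k)\log\log\log p$ residues are $k$-isomorphic to complex sets. No such statement holds for all sets of size $O(\log p)$, since the residues $\lfloor p/2^i\rfloor$ encode the equation $p=0$. Sets with few sums and few products can be lifted far beyond this size.

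**Theorem 1.** *Let $0<\varepsilon<1/2$, $k\ge4$ and $N\ge N_0(\varepsilon,k)$. There is a set $E$ of at most $\exp((\log N)^{2+\varepsilon})$ primes, all less than $\exp\exp((\log N)^{1+\varepsilon})$, with the following property. If $p\notin E$, $A\subset\mathbb F_p$, $N_0\le|A|\le N$ and*
$$|A+A|\,|A\cdot A|\le|A|^{3-\varepsilon},\tag1$$
*then some $A'\subset A$ with $|A'|\ge(1-\varepsilon)|A|$ is $k$-isomorphic to a set of complex numbers.*

**Corollary 1.** *Let $0<\varepsilon<1/2$ and let $x$ be large. For all primes $p\le x$, with at most $\exp((\log x)^{1-\varepsilon})$ exceptions, every $A\subset\mathbb F_p$ with $|A|\le\exp((\log p)^{1/2-\varepsilon})$ satisfies*
$$\max(|A+A|,|A\cdot A|)\ge c(\varepsilon)|A|^{\min(\theta,3/2)-\varepsilon}.$$
*For $|A|\le\exp((\log\log p)^{1-\varepsilon})$ this holds for every odd prime. No exponent greater than $\theta$ is possible.*

Thus the bound of [BL], and any later improvement over $\mathbb C$ up to $3/2$, holds for these sets. We do not determine $\theta$, and we do not reach the whole range of Theorem A.

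The source of Theorem 1 is an inverse theorem, valid in every field and for all large sizes.

**Theorem 2.** *Let $0<\varepsilon<1/2$, and let $A$ be a finite subset of a field $F$ satisfying (1), with $|A|\ge N_0(\varepsilon)$. There are $d\le(\log|A|)^{1+\varepsilon}$ and elements $u_1,\dots,u_d\in F$, $v_1,\dots,v_d\in F^*$ such that all but at most $\varepsilon|A|$ elements of $A$ have the form*
$$\frac{a_1u_1+\dots+a_du_d}{v_1^{b_1}\cdots v_d^{b_d}-1},\qquad a_i,b_i\in\{0,\pm1,\pm2\}.\tag2$$

The exponent $3$ is sharp in Theorem 2. In $\mathbb F_p(t_1,\dots,t_m)$ with $m=\lceil(\log p)^2\rceil$, take
$$A=\{\lambda(t_i+w):\lambda\in\mathbb F_p^*,\ w\in\mathbb F_p,\ i\le m\}.$$
Then $|A+A|\,|A\cdot A|\le8m|A|^3$, while any half of $A$ generates a field of transcendence degree at least $m/2$.

We use Shannon entropy $H$ and mutual information $I$, with natural logarithms. All random variables take finitely many values. For a finite list $\Lambda$ in an abelian group, $\operatorname{Span}\Lambda$ is the set of combinations of its entries with coefficients $0,\pm1$. Theorem 2 follows by applying the next tool to the additive and multiplicative groups of $F$.

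**Theorem 3.** *Let $0<\delta<1$ and $h\ge h_0(\delta)$. Let $X,Y$ be independent random elements of an abelian group, each taking at most $e^h$ values. There are a list $\Lambda$ with $|\Lambda|\le h^{1+\delta}$ and a random element $\hat X$ such that*
$$X-\hat X\in\operatorname{Span}\Lambda,\qquad I(X;\hat X\mid X+Y)\le\delta h.$$

This is a version for general groups of a theorem of Cohen and Zakharov [CZ] on $\mathbb F_2^n$. The classical bound $O(K\log|A|)$ for the number of generators of a set of doubling $K$ (see [S]) is too weak here, since $K$ is a power of $|A|$.

Several ideas in the proof are borrowed. Comparing row and column sums, and minimizing a penalized entropy, come from Gowers, Green, Manners and Tao [GGMT]. Raghavan [R] used such a minimization to obtain slow growth and then almost periods. Lemma 6 ends with a form of the entropic Balog–Szemerédi–Gowers argument [T]. Bounding bad primes by heights is also standard; see, for example, [DOSS].

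## §2. Lifting zeros of polynomials

We use the Faltings height $\operatorname{ht}$ of cycles on $\mathbb P^d_{\mathbb Z}$. The following facts are in [BGS, §3].

* The height is additive and is nonnegative on effective cycles. Also $\operatorname{ht}(\mathbb P^d_{\mathbb Z})\le d^2$.
* An integral closed subscheme of the fibre over $p$ has height at least $\log p$.
* Let $Z$ be integral and flat over $\mathbb Z$. Let $f$ be an integer form of degree $D$, not identically zero on $Z$, with the absolute values of its coefficients summing to at most $L$. Then
$$\operatorname{ht}(\operatorname{div}f|_Z)\le D\operatorname{ht}(Z)+\deg(Z_{\mathbb Q})\log L.$$

**Lemma 1.** *Let $\mathcal F$ consist of $M$ integer polynomials in $d$ variables, of degree at most $D$, each with the absolute values of its coefficients summing to at most $L$. Assume $M,D,L\ge2$ and put*
$$B=D^{d+1}\big(d^2+(d+1)\log L\big).$$
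*There is a set $E$ of at most $2(d+1)M^{d+1}B$ primes, each at most $e^B$, such that for $p\notin E$ and $z\in\mathbb F_p^d$ one can find $\zeta\in\mathbb C^d$ with*
$$f(z)=0\iff f(\zeta)=0\qquad(f\in\mathcal F).$$

*Proof.* Homogenize all the polynomials to degree $D$. To a sequence $f_1,\dots,f_s$ in $\mathcal F$ with $s\le d+1$ we attach cycles as follows. Put $Z_0=\mathbb P^d_{\mathbb Z}$. Discard the components of $Z_{i-1}$ on which $f_i$ vanishes, and intersect the rest with $\operatorname{div}f_i$. Write the result as $Z_i+V_i$, where the components of $Z_i$ are flat and those of $V_i$ lie in fibres.

Then $Z_{d+1}=0$, and induction gives
$$\deg(Z_i)_{\mathbb Q}\le D^i,\qquad\operatorname{ht}(Z_i)+\operatorname{ht}(V_i)\le D^i(d^2+i\log L)\le B.$$
Let $E$ consist of the primes lying under some $V_i$, for some sequence. It satisfies the stated bounds.

Let $p\notin E$, and regard $z$ as a closed point. Choose a longest sequence for which $Z_s$ has a component $Z$ containing $z$. Suppose that $f\in\mathcal F$ vanishes at $z$ but not on $Z$. Then a component of $\operatorname{div}f|_Z$ contains $z$. It does not lie in a fibre, as $p\notin E$, and it is not flat, by maximality. This is impossible.

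So a member of $\mathcal F$ vanishes at $z$ exactly when it vanishes on $Z$. The coordinate ring of the affine part of $Z$ is a finitely generated domain of characteristic zero. Embed it in $\mathbb C$ and let $\zeta$ be the image of the coordinates. ∎

## §3. Some preparations

If $O,O'$ are conditionally independent given $T$, then
$$I(O;O')=I(T;O)+I(T;O')-I(T;O,O').\tag3$$

Fix a list $\Lambda$ in an abelian group. Let $\|g\|$ be the least $r$ for which $g$ is an integer combination of $\Lambda$ with coefficients in $[-r,r]$, or $\infty$ if there is none. Given $W$, we say that $O$ *locates $X$ within $r$* if $\|X-\varphi(O,W)\|\le r$ for some function $\varphi$. Put
$$R_r(X\mid W)=R_r^\Lambda(X\mid W)=\min I(X;O\mid W),$$
the minimum being over all such $O$. This is Shannon's rate-distortion function. The minimum exists because $O$ may be replaced by $\varphi(O,W)$, which lies in a fixed finite set.

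We call a minimizer an *$r$-sketch* of $X$ given $W$. Each sketch is drawn from $(X,W)$ using new, independent randomness.

The quantity $R_r(X\mid W)$ is the average of its values on the events $W=w$. It does not increase with $r$, and $R_0=H$. It is unchanged if $X$ is negated or translated by a function of $W$.

**Lemma 2.**

(a) $R_r(X\mid W,W')\le R_r(X\mid W)\le R_r(X\mid W,W')+I(X;W'\mid W)$. *In particular, $R_r(X)\le R_r(X+Y)$ for independent $X,Y$.*

(b) $H(X\mid W)\le R_r(X\mid W)+|\Lambda|\log(2r+1)$.

(c) *If, given $W$, the variables $O$ and $O'$ locate $X$ within $r$ and $r'$ respectively, then $I(O;O'\mid W)\ge R_{2r+r'}(X\mid W)$.*

(d) *For independent $X,Y,Z$,*
$$R_{2r+r'}(X+Y+Z)\le R_r(X+Y)+R_{r'}(Y+Z)-R_r(Y).$$

*Proof.* We may fix $W$.

(a) A sketch $O$ of $X$ satisfies $I(X;O\mid W')=H(O\mid W')-H(O\mid X)\le I(X;O)$. In the other direction, $W'$ together with a sketch given $W'$ locates $X$.

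(b) A sketch leaves at most $(2r+1)^{|\Lambda|}$ possible values of $X$.

(c) Let $X_1,X_2$ be the approximations supplied by $O,O'$. Draw $X_3$ from $X_1$, conditionally independently of $X$, so that $(X_1,X_3)$ has the law of $(X_1,X_2)$. Then $\|X-X_3\|\le2r+r'$ and $I(X;X_3)\le I(X_1;X_2)\le I(O;O')$.

(d) Let $O$ be an $r$-sketch of $X+Y$ and $O'$ an $r'$-sketch of $Y+Z$. Apply (c) to $(O,Z)$ and $(O',X)$, and evaluate their mutual information by (3) with $T=(X,Y,Z)$. The two positive terms are $R_r(X+Y)+H(Z)$ and $R_{r'}(Y+Z)+H(X)$. The subtracted term is at least $H(X)+H(Z)+R_r(Y)$. ∎

For $r=r'=0$, part (d) is the inequality of Kaimanovich and Vershik [KV]. It implies, for independent variables,
$$H\Big(Z+\sum X_i\Big)-H(Z)\le\sum\big(H(Z+X_i)-H(Z)\big).\tag4$$
Let $(X_i,W_i)$ be independent copies of a pair $(X,W)$, and put $X^{(n)}=X_1+\dots+X_n$. By the same inequality, $H(X^{(n)}\mid W_1,\dots,W_n)$ is concave in $n$. Hence
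$$I(X;X+X^{(n)}\mid W,W_1,\dots,W_n)\le\tfrac1nH(X^{(n)}\mid W_1,\dots,W_n).\tag5$$

For a fixed parameter $r\ge0$, define
$$e_W(n)=\tfrac1nR_{rn^2}(X^{(n)}\mid W_1,\dots,W_n).$$
A *refinement* of $W$ is a variable $W'$, jointly distributed with $X$, that determines $W$. Its *cost* is $I(X;W'\mid W)$. Costs of successive refinements add, and $e_{W'}\le e_W$ by Lemma 2(a).

**Lemma 3.** *Let $\ell,m\ge3$ and $a,b,\sigma>0$. If $e_W(\ell)\le a$ and $e_W(m)\le b$, there is a refinement $W'$ of cost at most $\sigma$ with $e_{W'}(\ell m)\le2ab/\sigma$.*

*Proof.* We first show that any $V$ has refinements $V^1,\dots,V^\ell$ of average cost $e_V(\ell)$ such that
$$\frac1\ell\sum_{j}e_{V^j}(m)\le e_V(m)-e_V(\ell m).\tag6$$

Take independent copies $(X_{ij},V_{ij})$ in an array with $m$ rows and $\ell$ columns. Let $O_i$ be an $r\ell^2$-sketch of the $i$th row sum, given the $V$'s of that row. Let $C_j$ be an $rm^2$-sketch of the $j$th column sum $S_j$, given the $V$'s of that column.

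Attach to $X_{ij}$ the $V$'s of its row, the sketch $O_i$, and $X_{i1},\dots,X_{i,j-1}$. For fixed $j$ this gives $m$ independent copies of a pair $(X,V^j)$. By the chain rule, the costs of $V^1,\dots,V^\ell$ sum to $\ell e_V(\ell)$.

Condition on all the $V_{ij}$, and write $O=(O_i)$, $C=(C_j)$. The sketches $C_1,\dots,C_{j-1}$ are drawn from the first $j-1$ columns. Therefore
$$me_{V^j}(m)\le H(C_j\mid O,\text{ columns before }j)-H(C_j\mid S_j)\le H(C_j\mid O,C_1,\dots,C_{j-1})-H(C_j\mid S_j).$$
The columns are independent, so summation gives
$$m\sum_je_{V^j}(m)\le\ell m\,e_V(m)-I(O;C).$$
Now $O$ and $C$ locate the total sum within $rm\ell^2$ and $r\ell m^2$. Since $2m\ell^2+\ell m^2\le\ell^2m^2$, Lemma 2(c) gives $I(O;C)\ge\ell m\,e_V(\ell m)$. This proves (6).

On refinements of $W$, consider
$$\Phi(V)=I(X;V\mid W)+(\sigma/b)\,e_V(m).$$
Choose $W'$ with $\Phi(W')\le\Phi(W)\le\sigma$ and $\Phi(W')\le\inf\Phi+a$. Averaging $\Phi$ over the refinements of $W'$ in (6), we obtain
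$$(\sigma/b)\,e_{W'}(\ell m)\le e_{W'}(\ell)+a\le2a.\qquad∎$$

**Lemma 4.** *Let $\ell\ge3$, $0<q<1$, $\sigma>0$ and $e_W(\ell)\le\sigma q/50$. For every $s$ there is a refinement $W'$ of cost at most $\sigma$ with $e_{W'}(\ell^j)\le\sigma q^j$ for $1\le j\le s$.*

*Proof.* We arrange successively that $e(\ell^j)\le\sigma q^j/(50j^2)$, paying at most $\sigma/j^2$ at step $j\ge2$. Put $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$, so that $j_1j_2\ge2j^2/9$. Lemma 3 gives
$$e(\ell^j)\le\frac{2j^2\sigma q^j}{2500\,j_1^2j_2^2}\le\frac{\sigma q^j}{50j^2}.$$
The earlier bounds persist, and $\sum_{j\ge2}j^{-2}<1$. ∎

**Lemma 5.** *Let $U,Z$ be independent, $0<\kappa\le1/10$, and $I(U;U+Z)\le\kappa^2$. Then, with probability at least $1-\kappa$, $U$ lies in a fixed translate of the span of at most $2H(Z)$ elements.*

*Proof.* The information $I(U;U+Z)$ is the mean over $u$ of the relative entropy of $u+Z$ with respect to $U+Z$. So the set $S$ of values $u$ where this relative entropy is at most $\kappa$ has probability at least $1-\kappa$.

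Fix $u_0\in S$. Take a maximal list $u_1,\dots,u_m\in S$ for which the differences $u_i-u_0$ have distinct subset sums. Their span contains $S-u_0$.

Let the $U_i$ be independent and uniform on $\{u_0,u_i\}$. Mutual information is at most the mean relative entropy with respect to any fixed law, so $I(U_i;U_i+Z)\le\kappa$. By (4),
$$m\log2=H\Big(\sum U_i\Big)\le H\Big(Z+\sum U_i\Big)\le H(Z)+m\kappa.$$
Thus $m\le2H(Z)$. ∎

## §4. A version of a theorem of Cohen and Zakharov

We prove Theorem 3. In this section constants depend only on $\delta$, and $o(\cdot)$ refers to $h\to\infty$. We first condition $X$ so that its long sums have small entropy. Then we enlarge $\Lambda$ a bounded number of times.

Consider the pair $(X,X+Y)$ with parameter $r=0$. Put $g(\ell)=H((X+Y)^{(\ell)})/\ell$, so $0\le g(\ell)\le2h$. Let $U,U'$ have the law of $X^{(\ell)}$, and $V,V'$ that of $Y^{(\ell)}$, all four independent. Then
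$$\ell e_{X+Y}(\ell)\le H(U\mid U+V')\le H(U+V\mid U+V+U'+V')=2\ell\big(g(\ell)-g(2\ell)\big).$$
The middle inequality follows by conditioning further on $V$ and $U'$. Summing over $\lceil800/\delta\rceil$ consecutive powers of two, we find a bounded $\ell\ge4$ with $e_{X+Y}(\ell)\le\delta h/200$. We treat $\ell$ as a constant.

Choose the following parameters, in order.

* An integer $K\ge3$ with $q:=5400/K\le K^{-1/(1+\delta/4)}$, and $\eta=1/K$.
* An integer $t$ with $(1+\eta)^t\ge1/\eta$, and $J=2^t$.
* $n=\ell^j$, where $2^{-j}\le\delta\eta^2/(64(J+1)^2)$.
* $M$ such that $M$ independent uniform vectors of $\{0,1\}^n$ include all the unit vectors with probability at least $1/2$.
* $c=\delta\eta/(16M)$ and $\tau=\eta ch/6$.
* $n'=\ell^{j'}$, where $j'\ge j$ and $n2^{-j'}\le\eta c$.
* $T=\lfloor10\cdot2^Jn'/c\rfloor+1$, $\;Q=2^J+10$, and $\mathcal L=\{0,\dots,2^{J+1}\}^n$.
* $r^*=TQ^{\lceil|\mathcal L|nh/\tau\rceil}$, which does not depend on $h$.

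Lemma 4, with cost $\delta h/2$ and ratio $1/2$, gives a refinement $W$ of $X+Y$ such that
$$I(X;W\mid X+Y)\le\frac{\delta h}2,\qquad e_W(n)\le\frac{\delta\eta^2h}{64(J+1)^2},\qquad ne_W(n')\le\eta ch.\tag7$$

Let $Z_1,\dots,Z_{2^J}$ be independent sums of $n'$ copies of $X$, and let $W^*$ consist of all the corresponding copies of $W$. Put $Z=\sum_aaZ_a$, so $H(Z)\le2^Jn'h$. The pair $(Z,W^*)$ is independent of the other copies of $X$ below.

We shall show that, as long as
$$R^\Lambda_{r^*}(X\mid W)>\delta h/2,\tag8$$
the list $\Lambda$ can be enlarged so that less information is needed to locate $Z$.

**Lemma 6.** *Assume (8). There are $\rho\in[T,r^*]$ and a variable $U$ taking at most $e^{nh}$ values such that $\beta:=R_\rho(U)\ge ch/4$ and*
$$R_\rho(U-U')-R_\rho(U)\le26\eta\beta,\qquad I(U;U+Z\mid W^*)\le26\eta\beta.$$
*Here $U'$ is a copy of $U$, and $U$, $U'$, $(Z,W^*)$ are independent.*

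*Proof.* Take independent copies $(X_i,W_i)$, $i\le n$, and put $\mathbf X=(X_1,\dots,X_n)$. Throughout the proof we condition on $W_1,\dots,W_n$.

*Step 1: a stable radius.* The sum $\sum_{a\in\mathcal L}R_r(a\cdot\mathbf X)$ is nonincreasing in $r$ and is at most $|\mathcal L|nh$. Hence there is $r\ge T$ with $Qr\le r^*$ and
$$R_r(a\cdot\mathbf X)-R_{Qr}(a\cdot\mathbf X)\le\tau\qquad(a\in\mathcal L).$$
Let $O_a$ be an $r$-sketch of $a\cdot\mathbf X$. Suppose that $C$ is conditionally independent of $O_a$ given $\mathbf X$, and locates $a\cdot\mathbf X$ within $(Q-2)r$. Then Lemma 2(c) gives
$$I(\mathbf X;O_a\mid C)=I(\mathbf X;O_a)-I(C;O_a)\le\tau.\tag9$$

For a list of vectors from $\mathcal L$, draw a separate sketch for each entry. Let $f$ of the list be the mutual information of these sketches with $\mathbf X$, and write $f(\mathbf a\mid\mathbf b)=f(\mathbf a,\mathbf b)-f(\mathbf b)$. The function $f$ is monotone, and it is submodular by (3). By (9), $f(a\mid\mathbf b)\le\tau$ whenever $a$ is a signed sum of at most $2^J$ entries of $\mathbf b$, repetitions allowed.

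*Step 2: nearly independent forms.* Call a uniform random vector of $\{0,1\}^n$ a *digit*. For independent digits $u_1,u_2,\dots$, put
$$b_m=\mathbb E\,f(u_{m+1}\mid u_1,\dots,u_m).$$
This sequence is nonincreasing, and $b_0\le ne_W(n)$.

The $X_i$ are independent, so a list containing all the unit vectors has $f\ge nR_r(X\mid W)$. By (8), therefore, $\sum_{m<M}b_m\ge n\delta h/4$. Together with (7), this gives
$$\sum_{m<M}\Big(b_m-\frac{4(J+1)}{\eta^2}(b_m-b_{m+2J+2})\Big)\ge\frac{n\delta h}4-\frac{8(J+1)^2b_0}{\eta^2}\ge\frac{n\delta h}8.$$
We can thus fix $m$ with
$$b_m\ge2ch/\eta,\qquad(J+1)(b_m-b_{m+2J+2})\le\nu/2,\quad\text{where }\nu=\eta^2b_m/2.$$
Note that $3\tau\le\nu/2$. For random vectors independent of $u_1,\dots,u_m$, write $F(\cdot)=\mathbb E\,f(\cdot\mid u_1,\dots,u_m)$.

Suppose that $a,a'$ are formed from disjoint families of independent digits. Suppose also that each family has at most $J+1$ members, and that each of $a,a'$ is a sum of at most $2^J$ digits counted with multiplicity. The sketches of the two families have mean conditional mutual information at most $(J+1)(b_m-b_{m+2J+2})$. Adjoining $a$ and $a'$ to their families increases this by at most $2\tau$. Also
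$$F(a,a')\le F(a+a')+F(a')+\tau.$$
Consequently
$$F(a)+F(a')-F(a,a')\le\nu,\qquad F(a+a')\ge F(a)-\nu.\tag{10}$$

*Step 3: two forms with a small sum.* We find such $a,a'$, with the coordinates of $a$ less than $2^J$, and a number $B\ge\eta b_m/2$, for which
$$F(a),F(a')\ge B-\nu,\qquad F(a+a')\le(1+\eta)B+\tau.\tag{11}$$
For an interval $S$ of integers write $v_S=\sum_{l\in S}2^lv_l$, with independent digits $v_l$. Put $\phi_i=F(v_{[J-2^i,J)})$ for $0\le i\le t$. By (10), $\phi_t\ge b_m-\nu\ge b_m/2$.

Case 1: $\phi_0\le\eta\phi_t$. Let $a=v_{[0,J)}$, and let $a'$ be an independent copy of $a$ plus one more digit. Each coordinate of $a+a'$ is uniform modulo $2^J$, and its law is symmetric on $[0,2^{J+1}-1]$. Hence
$$a+a'=a''+2\cdot2^{J-1}v,$$
where $a''$ has the law of $a$ and $v$ is a digit. So $F(a+a')\le\phi_t+\phi_0+\tau$. By (10), $F(a')\ge\phi_t-\nu$. Take $B=\phi_t$.

Case 2: $\phi_0>\eta\phi_t$. By the choice of $t$ there is a first $i<t$ with $\phi_{i+1}\le(1+\eta)\phi_i$, and then $\phi_i\ge\phi_0$. Take
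$$B=\phi_i,\qquad a=v_{[J-2^i,J)},\qquad a'=v_{[J-2^{i+1},J-2^i)}.$$
Then $F(a+a')=\phi_{i+1}$. The vector $2^{2^i}a'$ has the law of $a$, so $F(a')\ge B-\tau$.

In both cases (11) holds, $B\ge ch$, and $\tau\le\nu\le\eta B$.

*Step 4: passing to independent copies.* Let $V_0$ consist of the $W_i$, the vectors $a,a',u_1,\dots,u_m$, and the sketches for $u_1,\dots,u_m$. Put
$$V=(V_0,O_{a+a'}),\qquad S=a\cdot\mathbf X,\qquad\rho=8r.$$
By (10) and (11),
$$I(\mathbf X;O_a\mid V)\ge F(a,a')-\tau-F(a+a')\ge(1-6\eta)B.$$
If $C$ is a $\rho$-sketch of $S$ given $V$, then (9) yields
$$R_\rho(S\mid V)\ge I(O_a;C\mid V)=I(\mathbf X;O_a\mid V)-I(\mathbf X;O_a\mid V,C)\ge(1-7\eta)B.\tag{12}$$

Take two copies $(\mathbf X^i,O_a^i,O_{a'}^i)$, $i=1,2$, conditionally independent given $V$, and put $S^i=a\cdot\mathbf X^i$. We have $\|(a+a')\cdot(\mathbf X^1-\mathbf X^2)\|\le2r$. So, given $V_0$, the pairs $O=(O_a^1,O_a^2)$ and $O'=(O_{a'}^1,O_{a'}^2)$ locate $S^1-S^2$ within $2r$ and $4r$.

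Apply (3) to $O,O'$, given $V_0$, with the triple $(\mathbf X^1,\mathbf X^2,O_{a+a'})$ as the conditioning variable. The positive terms are at most $2F(a)$ and $2F(a')$. The subtracted term equals
$$I(O_{a+a'};O,O'\mid V_0)+2I(\mathbf X;O_a,O_{a'}\mid V),$$
which is at least $\big(F(a+a')-\tau\big)+2\big(F(a,a')-F(a+a')\big)$. Lemma 2(a),(c) now gives
$$R_\rho(S^1-S^2\mid V)\le I(O;O'\mid V_0)\le2\nu+F(a+a')+\tau\le(1+5\eta)B.\tag{13}$$

For $a_i\ne0$ we have $I(X_i;a_iX_i+Z\mid W^*)\le I(X_i;X_i+Z_{a_i}\mid W^*)$. Hence (4), (5) and (7) give
$$I(S;S+Z\mid V,W^*)\le ne_W(n')\le\eta B.\tag{14}$$

For each value of $V$, let $U$ have the conditional law of $S$. The two quantities to be bounded in the lemma are nonnegative. By (12)–(14), their sum has mean at most $13\eta B$, while $R_\rho(U)$ has mean at least $3B/4$. So for some value of $V$, the number $R_\rho(U)$ exceeds $1/(26\eta)$ times that sum by at least $B/4$. ∎

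Put $d_i=h^{1+\delta/2}(\log h)^{2i}$.

**Lemma 7.** *Assume (8), and let $0\le i<T$ and $|\Lambda|\le d_i$. There is a list $\Lambda'\supset\Lambda$ with $|\Lambda'|\le d_{i+1}$ and*
$$R^{\Lambda'}_{i+1}(Z\mid W^*)\le R^\Lambda_i(Z\mid W^*)-ch/10.$$

*Proof.* Take $U,\rho,\beta$ from Lemma 6. Applying Lemma 2(d) $K$ times, with $-U'$ as the middle variable, gives
$$R_{\rho K^2}(U^{(K)})\le R_{(2K+1)\rho}(U^{(K)}-U')\le\beta+26K\eta\beta=27\beta.$$
Thus Lemma 4 applies to $U$ with trivial initial conditioning, parameter $\rho$, base $K$, ratio $q$ and cost $\beta/4$.

Choose $m=K^s$ with
$$d_i(\log h)^{3/2}\le m<Kd_i(\log h)^{3/2},$$
and let $V$ be the resulting refinement. We have $\beta q^s\le nh\,m^{-1/(1+\delta/4)}=o(1)$. By Lemma 2(b),
$$H(U^{(m)}\mid V_1,\dots,V_m)\le m\beta q^s+d_i\log(2\rho m^2+1)=o(m).$$
By (5), $I(U;U+U^{(m)}\mid V,V_1,\dots,V_m)=o(1)$.

On the other hand,
$$R_\rho(U\mid V)-I(U;U+Z\mid V,W^*)\ge3\beta/4-26\eta\beta\ge5\beta/8.$$
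For each value of $V$ this difference is at most $nh$. It is therefore at least $\beta/2$ with probability bounded away from zero.

By Markov's inequality we can fix values of $V,V_1,\dots,V_m$ so that the resulting conditional versions $U_0$ of $U$ and $Z_0$ of $U^{(m)}$ satisfy
$$R_\rho(U_0)-I(U_0;U_0+Z\mid W^*)\ge\beta/2,\qquad I(U_0;U_0+Z_0)=o(1),\qquad H(Z_0)\le m.\tag{15}$$

Obtain $\Lambda'$ by adjoining the at most $2m$ elements supplied by Lemma 5. Then $|\Lambda'|\le d_{i+1}$. Revealing $U_0$ only when it falls outside the translate in that lemma shows that
$$R_1^{\Lambda'}(U_0)\le\log2+o(1)\,nh=o(h).$$

Condition on $W^*$. Let $O$ be an $i$-sketch of $Z+U_0$ for $\Lambda$, and $O'$ a $1$-sketch of $U_0$ for $\Lambda'$. Together they locate $Z$ within $i+1$ for $\Lambda'$. Moreover,
$$I(Z;O,O')=I(Z,U_0;O,O')-I(U_0;O,O'\mid Z)\le R_i^\Lambda(Z+U_0)+o(h)-R_i^\Lambda(U_0).$$
Lemma 2(d) with $r=0$ gives $R_i^\Lambda(Z+U_0)\le R_i^\Lambda(Z)+I(U_0;U_0+Z)$. Since $i\le\rho$, (15) shows that the decrease is at least $\beta/2-o(h)\ge ch/10$. ∎

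*Proof of Theorem 3.* Start with the empty list and apply Lemma 7 while (8) holds. Since $Tch/10>H(Z)$, there are fewer than $T$ steps. We reach a list with $|\Lambda|\le d_T$ for which (8) fails. By (7) and Lemma 2(a),
$$R_{r^*}(X\mid X+Y)\le\delta h.$$
Let $\hat X$ be the approximation supplied by a sketch, and repeat each entry of $\Lambda$ $r^*$ times. For large $h$ we have $r^*d_T\le h^{1+\delta}$. ∎

## §5. The proofs of Theorems 1 and 2

*Proof of Theorem 2.* Put $h=\log|A|$, $\delta=\varepsilon/8$ and $A^*=A\setminus\{0\}$. Let $B\subset A^*$ with $|B|\ge\varepsilon|A|/2$. Take independent uniform elements $X\in B$ and $Y,Y'\in A^*$.

Apply Theorem 3 to $X,Y$ in the additive group, obtaining $\Lambda$ and $\hat X$. Apply it to $X,Y'$ in the multiplicative group, obtaining $\Gamma$ and $\check X$. We may take
$$C=(X+Y,\hat X),\qquad C'=(XY',\check X)$$
conditionally independent given $X$. Now
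$$I(X;X+Y)=H(X+Y)-H(Y)\le\log(|A+A|/|A^*|),$$
and similarly for products. Hence (1) and (3) give
$$I(X;C,C')\le(1-\varepsilon+2\delta)h+O(1).$$
Since $H(X)\ge h-\log(2/\varepsilon)$, for large $|A|$ we obtain
$$H(X\mid C,C')\ge\varepsilon h/2.\tag{16}$$

Suppose that distinct $x,x'\in B$ are compatible with the same value of $(C,C')$. Then $x'-x$ is a combination of $\Lambda$ with coefficients in $[-2,2]$, and $x'/x$ is a product of entries of $\Gamma$ with exponents in $[-2,2]$. Therefore
$$x=\frac{x'-x}{x'/x-1}$$
has the form (2). By (16), with probability at least $\varepsilon/2$ the value of $(C,C')$ does not determine $X$. So at least $\varepsilon|B|/2$ elements of $B$ have this form.

Begin with $B=A^*$, remove these elements, and repeat until fewer than $\varepsilon|A|/2$ remain. This takes $O_\varepsilon(1)$ rounds. Join the lists obtained, padding with zeros and ones. Their length is $O_\varepsilon(h^{1+\delta})\le h^{1+\varepsilon}$. ∎

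*Proof of Theorem 1.* Put $d=\lfloor(\log N)^{1+\varepsilon/4}\rfloor$, and regard the $u_i,v_i$ in (2) as $2d$ indeterminates. After clearing negative powers, each expression (2) becomes $f/g$. Here $f,g$ have degree at most $2d+1$, and the absolute values of the coefficients of each sum to at most $2d$. There are at most $5^{2d}$ such pairs.

Let $\mathcal F$ consist of all the denominators $g$ and all the polynomials
$$(g_1\cdots g_k)^k\,P(f_1/g_1,\dots,f_k/g_k),$$
with $P$ as in the definition of a $k$-isomorphism. This family depends only on $d$ and $k$, and not on $p$ or $A$.

Lemma 1 applies in $2d$ variables with $M=e^{O_k(d)}$, $D=O_k(d)$ and $L=d^{O_k(1)}$. It gives a set $E$ with
$$|E|\le e^{O_k(d^2)},\qquad\log p\le e^{O_k(d\log d)}\quad(p\in E).$$
For large $N$ these imply the bounds claimed.

Let $p\notin E$, and let $A$ be as in the theorem. Theorem 2, with $\varepsilon/4$ in place of $\varepsilon$, gives $z\in\mathbb F_p^{2d}$ and a set $A'\subset A$ with $|A'|\ge(1-\varepsilon)|A|$ such that
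$$a=f_a(z)/g_a(z),\qquad g_a(z)\ne0\qquad(a\in A').$$
Take $\zeta$ from Lemma 1. Then $g_a(\zeta)\ne0$, and we put $\tilde a=f_a(\zeta)/g_a(\zeta)$. By the definition of $\mathcal F$, we have $P(a_1,\dots,a_k)=0$ exactly when $P(\tilde a_1,\dots,\tilde a_k)=0$. Taking for $P$ the difference of two variables shows that $a\mapsto\tilde a$ is injective. ∎

*Proof of Corollary 1.* Sets of bounded size are absorbed by $c(\varepsilon)$. If (1) fails, the maximum is at least $|A|^{3/2-\varepsilon}$.

If (1) holds, use Theorem 1 with $k=4$ and $N=\exp((\log x)^{1/2-\varepsilon})$, and apply the definition of $\theta$ to the complex set obtained. The number of excluded primes is at most $\exp((\log x)^{1-\varepsilon})$, because $(1/2-\varepsilon)(2+\varepsilon)\le1-\varepsilon$.

If $|A|\le\exp((\log\log p)^{1-\varepsilon})$, take $N=|A|$ instead. Then $p$ exceeds every member of $E$.

Finally, by [VWW], a given finite complex set is $4$-isomorphic to a subset of $\mathbb F_p$ for a positive proportion of primes. Any exponent valid in the corollary is therefore valid over $\mathbb C$. ∎
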